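\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vc}{\mathrm{vec}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\PDS}{\mathrm{PDS}(k)}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{MM-estimators for Linear Models with Structured Covariance Matrices of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the behavior of S- and MM-estimators in balanced linear models with a structured covariance is governed by the number of parameters, and not by the number $k$ of measurements per subject.
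Let $q$ be the number of regression parameters and $l$ the dimension of a linear space that contains the covariance matrices or their inverses.
For unimodal elliptical errors, without moment conditions and with $k$ depending on the number of subjects $n$ in any way, the estimators of regression and shape converge at rate $\sqrt{(q+l)/n}$ when $q+l=o(n)$, and they are asymptotically normal when $(q+l)^2=o(n)$.
Neither range can be enlarged.
For fixed $k$ we also obtain the limit distribution for nonlinear structures and on the boundary.
In the lower bound for the breakdown point we replace the number of observations on a hyperplane, which is at least $\min\{k,n\}$, by a number that is at most $q+l-2$ for generic data, and the resulting bound is attained.
For normal data with $k\to\infty$, the estimators combine a breakdown point tending to $1/2$ with full efficiency, even if $k$ is much larger than $n$.
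\end{abstract}

\section{Introduction}
In a balanced linear model, each of $n$ independent subjects provides a vector of $k$ measurements whose covariance matrix belongs to a given family.
Linear mixed effects models and time series models for repeated measurements are of this type.
One reason to impose a structure is that it keeps the number of parameters small when $k$ is large.
A random intercept model has two covariance parameters, whether a subject is measured five times or five thousand times.

The standard estimators with a high breakdown point are the S-estimators of Rousseeuw and Yohai~\cite{RY} and the more efficient MM-estimators of Yohai~\cite{Y}.
Multivariate versions are due to Davies~\cite{D}, Tatsuoka and Tyler~\cite{TT}, and Kudraszow and Maronna~\cite{KM}, and versions for mixed models to Copt and Victoria-Feser~\cite{CV} and Copt and Heritier~\cite{CH}.
For general covariance structures, the theory was developed by Lopuha\"a \emph{et al}~\cite{LGR} for S-estimators and by Lopuha\"a~\cite{L} for MM-estimators with auxiliary scale.
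The latter paper is our starting point.
Its Theorem~4 bounds the breakdown point from below, and its Theorem~8 establishes asymptotic normality of the estimators of regression and shape at elliptical distributions.

Neither theorem benefits from the structure when $k$ is large.
The breakdown bound is at best $\lfloor (n-k+1)/2\rfloor/n$, as for an unstructured covariance, and it is void for $k\geq n$.
The limit theorem keeps $k$ and the number of parameters fixed.
It also requires a linear structure and errors with finite second moments, and it takes consistency of the estimator and a $\sqrt n$-rate of the scale as hypotheses.

We remove the dimension $k$ from both results.
Write $D=q+l$ for the number of parameters, where $l$ is defined in Section~\ref{sec:model}.
For unimodal elliptical errors and \emph{any} sequence $k=k_n$, we prove existence and convergence at rate $\sqrt{D/n}$ if $D/n\to0$, and asymptotic normality if $D^2/n\to0$.
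Both conditions are sharp.
The errors need no moments, and the properties of the initial S-estimator are proved and not assumed.
For generic data and $l\geq2$, the breakdown point of the suitably tuned estimator is at least $\lfloor(n-D+3)/2\rfloor/n$, and this too is sharp.

We are not aware of earlier results of this kind for bounded loss functions.
M-estimation with a growing number of parameters is treated by Portnoy~\cite{P} and He and Shao~\cite{HS}.
Zwiernik \emph{et al}~\cite{ZUR} study the Gaussian likelihood for linear structures when $n$ exceeds a multiple of $k$, and Soloveychik \emph{et al}~\cite{STW} show that group symmetry reduces the sample size needed by Tyler's estimator.
For MM-estimators the difficulty is that the criterion is not convex and flattens out far from the true value, while the usual uniform laws of large numbers depend on $k$.
We use a volume comparison, related to the uniqueness arguments in~\cite{D,TT}, to obtain an exponential inequality that is free of $k$.
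We then apply it shell by shell, in the manner of Ibragimov and Has'minskii~\cite{IH}.

Sections~\ref{sec:model} and~\ref{sec:def} contain the model and the estimators.
Existence and consistency are treated in Section~\ref{sec:cons}, the breakdown point in Section~\ref{sec:bdp}, and asymptotic normality in Section~\ref{sec:norm}.
Section~\ref{sec:app} applies the results to mixed models and to efficiency at the normal distribution.
The proofs follow the references as supplemental material.

\section{Balanced linear models with structured covariances}
\label{sec:model}
The observations are $(y_1,X_1),\ldots,(y_n,X_n)$, where $y_i\in\R^k$ and $X_i$ is a nonrandom $k\times q$ matrix, $q\geq1$.
The vector $y_i$ has center $X_i\beta$ and a scatter matrix in a subset $\cV$ of the class $\PDS$ of positive definite symmetric matrices.
We work with $\cV$ itself instead of a parametrization.
We write $|V|$ for the determinant, $\|\cdot\|$ for the Euclidean and Frobenius norms, and $\|\cdot\|_\op$ for the operator norm.
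A \emph{shape} is an element of $\PDS$ with determinant one.
\begin{itemize}
\item[(V)] $\cV$ is a nonempty cone that is closed in $\PDS$. For $\iota=1$ or for $\iota=-1$, the set $\cV^\iota=\{V^\iota:V\in\cV\}$ lies in an $l$-dimensional linear space $\cL$ of symmetric matrices.
\end{itemize}
The set $\cV^\iota$ need not fill $\cL\cap\PDS$, and it need not be convex or smooth.

\begin{example}
The variance components model has $V=\theta_0I+\sum_{j=1}^r\theta_jZ_jZ_j^T$, with $\theta_0>0$ and $\theta_1,\ldots,\theta_r\geq0$.
If the $Z_j$ together have rank less than $k$, then (V) holds with $l\leq r+1$.
\end{example}

\begin{example}
A stationary autoregression of order one has $V_{st}=\theta_1\theta_2^{|s-t|}$.
The inverse is tridiagonal with at most three different entries on the band, so that (V) holds with $\iota=-1$ and $l\leq3$.
\end{example}

\begin{example}
Every closed cone satisfies (V) with $l\leq k(k+1)/2$. For fixed $k$, our results therefore apply to arbitrary nonlinear structures.
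\end{example}

\section{Definitions}
\label{sec:def}
Let $d_i^2(\beta,V)=(y_i-X_i\beta)^TV^{-1}(y_i-X_i\beta)$.
Squared distances are of order $k$, so we write the two loss functions as $\rho_j(d)=\phi_j(d^2/k)$, for $j=0,1$.
For some constant $a\geq1$, we require the following.
\begin{itemize}
\item[(R1)] $\phi_j$ is continuous and non-decreasing, $\phi_j(0)=0$, $\phi_j=1$ on $[a,\infty)$, and $\phi_1\leq\phi_0$.
\item[(R2)] $\phi_j$ is twice differentiable on $[0,\infty)$, and $\phi_j''$ is Lipschitz with constant $a$.
\end{itemize}
Tukey's biweight with cut-off $c_j$ corresponds to $\phi_j(t)=1-(1-kt/c_j^2)_+^3$.
It satisfies both conditions when $c_0\leq c_1$ and $c_j^2/k$ stays in a compact subset of $(0,\infty)$.
Let $0<r_0<1$.
\begin{itemize}
\item[STAGE 1:] The S-estimator $(\beta_{0,n},V_{0,n})$ minimizes $|V|$ over the pairs in $\R^q\times\cV$ that satisfy $n^{-1}\sum_i\rho_0(d_i(\beta,V))\leq r_0$.
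\item[STAGE 2:] Put $\sigma_n^2=|V_{0,n}|^{1/k}$ and $\Gamma_{0,n}=V_{0,n}/\sigma_n^2$.
\item[STAGE 3:] The MM-estimator $(\beta_{1,n},\Gamma_{1,n})$ minimizes
\[
R_n(\beta,\Gamma)=\frac1n\sum_{i=1}^n\rho_1\big(d_i(\beta,\sigma_n^2\Gamma)\big)
\]
over $\beta\in\R^q$ and shapes $\Gamma\in\cV$. The covariance estimator is $V_{1,n}=\sigma_n^2\Gamma_{1,n}$.
\end{itemize}
This is the estimator of~\cite{L} with the S-estimator as initial estimator.
That paper admits any local minimum with $R_n(\beta,\Gamma)\leq R_n(\beta_{0,n},\Gamma_{0,n})$, and we call such a point a \emph{local} MM-estimator.
If $\phi_1=\phi_0$, the MM-estimators are exactly the S-estimators, so every result below also holds for the S-estimator.

\section{Existence and consistency}
\label{sec:cons}
In all limit statements $n\to\infty$, and $k$, $q$, $l$, $\cV$, the designs, the true parameters, the error distribution, $r_0$ and the loss functions may depend on $n$. The constant $a$ does not.
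\begin{itemize}
\item[(E)] $y_i=X_i\beta^*+\Sigma^{1/2}z_i$, where $\Sigma\in\cV$ and the $z_i$ are independent copies of a vector $z$ whose density is a non-increasing function of $\|z\|$.
With $t=\|z\|^2/k$, it holds that $t=O_P(1)$, $\E\phi_0(t)=r_0$, and $\liminf_n\gamma(\phi_j)>0$ for $j=0,1$, where
\[
\gamma(\phi)=\E\Big[t\phi'(t)+\frac{2}{k+2}t^2\phi''(t)\Big].
\]
\end{itemize}
The equation $\E\phi_0(t)=r_0$ only fixes the scale of $\Sigma$; it is the normalization $c_\sigma=1$ of~\cite{L}.
The condition on $\gamma$ is a uniform version of the condition $\gamma_1>0$ in that paper.
For biweights as above and $r_0$ bounded away from $0$ and $1$, condition (E) holds for suitably scaled normal errors and for Student errors with any fixed degrees of freedom, for every sequence $k_n$.

Let $M_n=n^{-1}\sum_iX_i^T\Sigma^{-1}X_i$ be non-singular and put $\tilde X_i=\Sigma^{-1/2}X_iM_n^{-1/2}$.
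\begin{itemize}
\item[(X1)] $\displaystyle\lim_{K\to\infty}\limsup_{n\to\infty}\sup_{\|b\|=1}\frac1n\sum_{i=1}^n\|\tilde X_ib\|^2\one\{\|\tilde X_ib\|>K\}=0$.
\end{itemize}
For fixed $k$, $q$ and $\Sigma$, this holds almost surely for independent, identically distributed designs of full rank with finite second moments, which is the setting of~\cite{L}.

Let $\sigma^2=|\Sigma|^{1/k}$ and $\Gamma^*=\Sigma/\sigma^2$. We measure the errors of the MM-estimator by
\[
b_n=M_n^{1/2}(\beta_{1,n}-\beta^*),
\qquad
E_n=(\Gamma^*)^{-1/2}\Gamma_{1,n}(\Gamma^*)^{-1/2}-I.
\]
In these coordinates, the Fisher information of one normal observation is the identity for regression and half the identity for shape, whatever $k$ is.

\begin{theorem}
\label{th:cons}
Suppose that (V), (R1), (R2), (E) and (X1) hold, and that $D/n\to0$, where $D=q+l$. Then
\begin{itemize}
\item[(i)] the S- and MM-estimators exist with probability tending to one, and $\sigma_n/\sigma\to1$ in probability;
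\item[(ii)] $\|b_n\|^2+\|E_n\|^2=O_P(D/n)$;
\item[(iii)] if $\cV^\iota$ is convex, then with probability tending to one there is exactly one local MM-estimator, namely the absolute minimizer of $R_n$.
\end{itemize}
\end{theorem}

The existence results in~\cite{LGR,L} need $n(1-r_0)>k$, and the consistency results keep $k$ fixed.
As functions of $D$, the range and the rate in Theorem~\ref{th:cons} are optimal.
Indeed, for normal errors with known $\Sigma$, generalized least squares is minimax and its squared error is distributed as $\chi^2_q/n$.

\begin{remark}
One cannot replace $l$ by the number of parameters of an arbitrary smooth structure.
Take normal errors, $\Sigma=I$ and $k=n+1$.
The errors span a proper subspace, so there is a shape $\Gamma$ with $\max_id_i^2(\beta^*,\Gamma)<1/n$, and it can be taken from a fixed countable dense set.
Hence some nonrandom finite set contains such a shape with probability at least $1-1/n$.
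A smooth arc of shapes through $I$ and this finite set generates a cone with two parameters, for which $\sigma_n\to0$ in probability.
\end{remark}

\section{Global robustness: the breakdown point}
\label{sec:bdp}
Fix the sample.
The breakdown point $\epsilon_n^*$ of $(\beta_{1,n},V_{1,n})$ is the smallest fraction of observations whose replacement can make the estimator fail to exist, or leave every compact subset of $\R^q\times\PDS$.
For $J\subset\{1,\ldots,n\}$ and $C<\infty$, let
\[
\mathcal K(J,C)=\{(\beta,V)\in\R^q\times\cV:\ |V|\leq C,\ d_i(\beta,V)\leq1\text{ for all }i\in J\}.
\]
We call $J$ \emph{degenerate} if $\mathcal K(J,C)$ is not compact for some $C$, and \emph{collapsing} if $\mathcal K(J,C)$ is nonempty for every $C>0$.
A collapsing set is degenerate.
Let $\kappa_\cV$ be the largest size of a degenerate set.
This is a version of the fullness index of Vandev~\cite{V} and M\"uller and Neykov~\cite{MN}, and the lower bound below uses their counting argument.

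\begin{theorem}
\label{th:bdp}
Suppose that (V) and (R1) hold and that $\kappa_\cV<\lceil n-nr_0\rceil$.
Then the MM-estimator, and any local MM-estimator, satisfies
\[
\epsilon_n^*\geq\frac1n\min\big\{\lceil nr_0\rceil,\ \lceil n-nr_0\rceil-\kappa_\cV\big\}.
\]
Equality holds if $nr_0$ is not an integer and some collapsing set has size $\kappa_\cV$.
\end{theorem}

The bound is largest, and equal to $\lfloor(n-\kappa_\cV+1)/2\rfloor/n$, for $nr_0=\lfloor(n-\kappa_\cV+1)/2\rfloor-1/2$.
Theorem~4 in~\cite{L} has the same form, with $\kappa_\cV$ replaced by the largest number $\kappa$ of observations on a hyperplane of $\R^k\times\mathcal X$, where $\mathcal X$ is the affine space of possible design matrices.
One always has $\kappa\geq\min\{n,k+\dim\mathcal X\}$.
Let $\kappa_X$ be the largest number of indices $i$ for which $X_ib=0$ with a common $b\neq0$.

\begin{theorem}
\label{th:generic}
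Suppose that (V) holds.
\begin{itemize}
\item[(i)] If no $b\neq0$ satisfies $Xb=0$ for all $X\in\mathcal X$, then $\kappa_\cV\leq\kappa$ for every sample.
\item[(ii)] If $(y_1,\ldots,y_n)$ has a density, then $\kappa_\cV\leq\max\{\kappa_X,\ q+l-2,\ \lfloor q/k\rfloor\}$ almost surely.
\item[(iii)] Let $l\geq2$, $k\geq\max\{2,l-1\}$ and $n\geq q+l-2$. There are a linear structure and a design with $\kappa_X=q-1$ for which, in the setting of (ii), almost surely $\kappa_\cV=q+l-2$ and some collapsing set has this size.
\end{itemize}
\end{theorem}

Thus, for $l\geq2$ and $\kappa_X\leq D-2$, a suitable $r_0$ gives
\[
\epsilon_n^*\geq\frac1n\Big\lfloor\frac{n-D+3}{2}\Big\rfloor
\]
in every dimension, and no better bound in terms of $q$ and $l$ holds for these estimators.
A gain in breakdown point due to structure was found for the minimum covariance determinant with a Kronecker structure by Mayrhofer \emph{et al}~\cite{MRF}.
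We do not determine $\epsilon_n^*$ exactly when none of the largest degenerate sets is collapsing.
Nor do we claim a bias bound that is uniform in $k$; see Rocke~\cite{R} on the effect of outliers in high dimension.

\section{Asymptotic normality}
\label{sec:norm}
Write $t_i=\|z_i\|^2/k$, $\gamma=\gamma(\phi_1)$, and
\[
\alpha=\E\Big[\phi_1'(t)+\frac2kt\phi_1''(t)\Big],\qquad
\lambda=\frac{\E[t\phi_1'(t)^2]}{\alpha^2},\qquad
\sigma_1=\frac{k}{k+2}\frac{\E[t^2\phi_1'(t)^2]}{\gamma^2}.
\]
The scalars $\lambda$ and $\sigma_1$ are the efficiency indices of~\cite{L}.
Let $\cL_0$ be the space of matrices with trace zero in $\Sigma^{-\iota/2}\cL\Sigma^{-\iota/2}$, and let $\Pi$ be the orthogonal projection onto $\cL_0$.
Let $\cG$ be the set of matrices $(\Gamma^*)^{-1/2}\Gamma(\Gamma^*)^{-1/2}-I$, where $\Gamma$ runs through the shapes in $\cV$.
Finally, put
\[
\bar b_n=\frac1{n\alpha}\sum_{i=1}^n\phi_1'(t_i)\tilde X_i^Tz_i,
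\qquad
\bar A_n=\frac1{n\gamma}\sum_{i=1}^n\phi_1'(t_i)\Pi(z_iz_i^T).
\]
These averages are centered and uncorrelated. Their covariances are $\lambda/n$ times the identity on $\R^q$ and $2\sigma_1/n$ times the identity on $\cL_0$.

\subsection{The general case}
The MM-estimator of shape behaves like the point of the model that is nearest to $\bar A_n$.

\begin{theorem}
\label{th:expansion}
Under the conditions of Theorem~\ref{th:cons},
\begin{itemize}
\item[(i)] $\|b_n-\bar b_n\|=o_P(\sqrt{D/n})$;
\item[(ii)] $\|E_n-\bar A_n\|=\min_{E\in\cG}\|E-\bar A_n\|+o_P(\sqrt{D/n})$;
\item[(iii)] $\displaystyle\frac{\sigma_n^2}{\sigma^2}-1=\frac{1+o_P(1)}{\E[t\phi_0'(t)]}\cdot\frac1n\sum_{i=1}^n\{\phi_0(t_i)-r_0\}+O_P\Big(\frac D{nk}\Big)$.
\end{itemize}
\end{theorem}

For a fixed model this gives a limit of the type found by Chernoff~\cite{C} and Geyer~\cite{G}.

\begin{corollary}
\label{cor:cone}
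Suppose that the conditions of Theorem~\ref{th:cons} hold and that $k$, $q$, $\cV$, $\cL$, $\Sigma$, the loss functions and the law of $z$ do not depend on $n$.
Suppose that for a closed cone $\mathcal C$, it holds that $\mathrm{dist}(x,\sqrt n\,\cG)\to\mathrm{dist}(x,\mathcal C)$ for every symmetric matrix $x$.
Then $\sqrt n\,b_n$ and $\sqrt n\,E_n$ converge jointly in distribution to independent limits.
The first is $N(0,\lambda I_q)$.
The second is the point of $\mathcal C$ nearest to a centered normal vector in $\cL_0$ with covariance $2\sigma_1$ times the identity.
\end{corollary}

This covers variance components that are equal to zero.
If $\cV$ is a continuously differentiable manifold near $\Sigma$, and the columns of $L$ form a vectorized basis of its tangent space, then $\mathcal C$ is a linear space and $\sqrt n\,\vc(\Gamma_{1,n}-\Gamma^*)$ is asymptotically normal with covariance
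\[
\frac{2\sigma_1}{|\Sigma|^{2/k}}\Big\{L\big(L^T(\Sigma^{-1}\otimes\Sigma^{-1})L\big)^{-1}L^T-\frac1k\vc(\Sigma)\vc(\Sigma)^T\Big\}.
\]
For linear structures this is the formula of~\cite{L}.
Compared with Theorem~8 there, we assume unimodality in place of consistency, and (R2) is slightly stronger than a continuous second derivative of $\rho_1$.

\subsection{Growing dimensions}
We use a stronger design condition when $D$ is unbounded, and an interior point condition for the shape.
\begin{itemize}
\item[(X2)] $\sup_{\|b\|=1}n^{-1}\sum_i\|\tilde X_ib\|^4$ is bounded in $n$.
\item[(I)] There are $\varrho_n$ with $n\varrho_n^2/D\to\infty$, such that $\cV$ contains every $V\in\PDS$ with $V^\iota\in\cL$ and $\|\Sigma^{-1/2}V\Sigma^{-1/2}-I\|\leq\varrho_n$.
\end{itemize}
Condition (I) is automatic when $\cV^\iota=\cL\cap\PDS$ and $D/n\to0$.

\begin{theorem}
\label{th:normal}
Suppose that (V), (R1), (R2), (E) and (X1) hold.
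Suppose that either $D$ is bounded, or $D^2/n\to0$ and (X2) holds.
Let $f_n\in\R^q$ and $H_n\in\cL_0$ be nonrandom and of norm one.
Then, for any sequence $k=k_n$, the variable $\sqrt{n/\lambda}\,f_n^Tb_n$ converges in distribution to $N(0,1)$.
If (I) holds as well, then
\[
\Big(\sqrt{\frac n\lambda}\,f_n^Tb_n,\ \sqrt{\frac n{2\sigma_1}}\,\tr(H_nE_n)\Big)\to N(0,I_2)\quad\text{in distribution.}
\]
\end{theorem}

The condition $D^2/n\to0$ cannot be relaxed to $D^2/n=O(1)$.

\begin{proposition}
\label{prop:sharp}
Let $c>0$. There is a sequence of models with normal errors, $l=2$ and $q=\lfloor c\sqrt n\rfloor$, that satisfies (V), (R1), (R2), (E), (X1), (X2) and (I), and for which $\sqrt{n/(2\sigma_1)}\,\tr(H_nE_n)$ converges in distribution to $N(-c/\sqrt2,1)$.
\end{proposition}

\begin{remark}
The initial estimator affects the absolute minimizer of $R_n$ only through $\sigma_n$.
The proofs show that Theorems~\ref{th:cons}(ii), \ref{th:expansion}(i)--(ii) and Corollary~\ref{cor:cone} hold for any scale statistic with $\sigma_n/\sigma\to1$ in probability, and Theorem~\ref{th:normal} for any with $\sqrt D(\sigma_n/\sigma-1)\to0$ in probability.
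For bounded $D$, no rate is needed.
\end{remark}

\section{Application}
\label{sec:app}
Consider the variance components model of Example~1, and suppose that the column space $\mathcal Z$ of $[Z_1\cdots Z_r]$ is a proper subspace of $\R^k$.
Let $\kappa_Z$ be the largest number of indices $i$ for which $y_i-X_i\beta\in\mathcal Z$ with a common $\beta$.
A condition of this type governs existence of the maximum likelihood estimator, see Demidenko and Massam~\cite{DM}.

\begin{corollary}
\label{cor:lme}
In this model $\kappa_\cV=\max\{\kappa_X,\kappa_Z\}$ for every sample.
If (R1) holds, $\kappa_X\leq\kappa_Z<\lceil n-nr_0\rceil$ and $nr_0$ is not an integer, then
$n\epsilon_n^*=\min\{\lceil nr_0\rceil,\lceil n-nr_0\rceil-\kappa_Z\}$.
\end{corollary}

In~\cite{CV,CH} all subjects share one design matrix $X$ of full column rank, so that $\kappa_X=0$.
For responses with a density, almost surely $\kappa_Z=0$ if $[X\,Z_1\cdots Z_r]$ has rank less than $k$, and $\kappa_Z=1$ otherwise.
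With the best $r_0$, the breakdown point is then exactly $\lfloor(n+1)/2\rfloor/n$, respectively $\lfloor n/2\rfloor/n$.
The first value is the maximum for regression equivariant estimators~\cite{LGR}.
The bound in~\cite{L} for this model is $\lfloor(n-k+1)/2\rfloor/n$.

The computations in~\cite{L} show efficiencies at the normal distribution that approach one as $k$ increases, with $n\to\infty$ taken first.
The order of the limits turns out to be irrelevant.

\begin{corollary}
\label{cor:eff}
Suppose that the conditions of Theorem~\ref{th:normal} hold with $z\sim N(0,I)$ and $k\to\infty$.
Then $\lambda\to1$, $\sigma_1\to1$, and $\sqrt{nk/2}\,(\sigma_n^2/\sigma^2-1)\to N(0,1)$ in distribution.
\end{corollary}

All three limiting variances equal the Cram\'er--Rao bounds.
If $r_0\to1/2$ and $\kappa_X=o(n)$, then Theorems~\ref{th:bdp} and~\ref{th:generic} show that the lower bound for the breakdown point tends to $1/2$ at the same time.

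\section{Supplemental Material}

\subsection{Proofs for Section~\ref{sec:cons}}
In this subsection the conditions of Theorem~\ref{th:cons} hold and $n$ is large.
The letters $c$ and $C$ denote positive constants that do not depend on $n$, $k$, $q$ or $l$, and that may change from line to line.
We use the inequalities of Hoeffding and Bernstein, Gaussian concentration, and the usual bounds for nets; see~\cite{Ver}.
The function $\phi$ is either $\phi_0$ or $\phi_1$, the constants $\alpha$ and $\gamma$ are computed from $\phi$, and $\phi_s(\tau)=\phi(\tau/s)$.

\paragraph*{Coordinates.}
Replacing $y_i$, $X_i$ and $\cV$ by $z_i$, $\tilde X_i$ and $\Sigma^{-1/2}\cV\Sigma^{-1/2}$, we may assume that $\beta^*=0$, $\Sigma=I$ and $n^{-1}\sum_iX_i^TX_i=I$.
Let $\Xi$ be the set of $\xi=(b,A)\in\R^q\times\cL_0$ with $I+A\in\PDS$, and put
\[
\Gamma(A)=\Big(\frac{I+A}{|I+A|^{1/k}}\Big)^\iota,
\qquad
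Q_i(\xi)=(z_i-X_ib)^T\Gamma(A)^{-1}(z_i-X_ib).
\]
Every shape $\Gamma\in\cV$ equals $\Gamma(A)$ for exactly one such $A$, namely $A=k\Gamma^\iota/\tr(\Gamma^\iota)-I$.
The set $\mathcal A$ of these matrices contains $0$ and is relatively closed, and it is convex if $\cV^\iota$ is convex.
Since $\tr(\Gamma^\iota)\geq k$, and $|\log|I+A||\leq\|A\|^2$ for $A\in\cL_0$ with $\|A\|\leq1/2$, we have
\begin{equation}
\label{eq:chart}
\|A\|\leq\|\Gamma(A)^\iota-I\|,
\qquad\text{and}\qquad
\|\Gamma(A)-I-\iota A\|\leq C\|A\|^2\quad\text{if }\|A\|\leq1/2.
\end{equation}
Define
\[
Y_i(\xi,s)=k\{\phi_s(Q_i(\xi)/k)-\phi_s(t_i)\},
\qquad
F(\xi,s)=\sum_{i=1}^nY_i(\xi,s).
\]
Then $F(0,s)=0$, and the MM-estimator minimizes $F(\cdot,\sigma_n^2)$, with $\phi=\phi_1$, over $\R^q\times\mathcal A$.
Gradients and Hessians are taken with respect to $\xi$.
For $B\geq2$, let $\Xi_B$ be the convex set of $\xi\in\Xi$ with $\|b\|\leq B$, $\|A\|\leq B$ and $\|(I+A)^{-1}\|_\op\leq B$.
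Note that $\Xi_2$ contains the ball of radius $1/2$.

\paragraph*{The errors.}
A non-increasing spherical density is a mixture of uniform densities on centered balls (Khinchin's representation).
Hence $z_i=\sqrt{kT_i}\,w_i$, where $w_i$ is uniform on the unit ball and independent of $T_i>0$.
The variable $\|w_i\|^2$ has density $(k/2)x^{k/2-1}$ on $[0,1]$, and integration by parts gives
\[
\alpha=\E\phi'(T_1),\qquad\gamma=\frac k{k+2}\E[T_1\phi'(T_1)].
\]
By (E) and (R2), $T_1\phi'(T_1)$ is bounded and exceeds a positive constant with probability bounded away from zero.
Call subject $i$ \emph{good} if $T_i\phi'(T_i)$ exceeds this constant.
Since $\phi'$ is Lipschitz, there are $c_*>0$ and $0<\varsigma\leq\min\{c_*,1\}/2$ such that, with $\cI=[1-\varsigma,1+\varsigma]$, each subject is good with probability at least $c_*$, and good subjects satisfy
\begin{equation}
\label{eq:good}
c_*\leq T_i\leq a,
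\qquad
\phi_s'(\tau)\geq c_*\quad\text{for }|\tau-T_i|\leq\varsigma,\ s\in\cI.
\end{equation}
We take the same $c_*$ and $\varsigma$ for $\phi_0$ and $\phi_1$.
A good subject has $|t_i-T_i|\leq\varsigma$ with conditional probability at least $c$.
It follows that $\alpha$, $\gamma$, $\lambda$, $\sigma_1$ and $\E[t\phi_s'(t)]$, for $s\in\cI$, are bounded away from zero and infinity.

Let $v_i=\sqrt k\,z_i/\|z_i\|$, which is independent of $t_i$.
Comparison with a standard normal vector $g$, which we may write as $\|g\|v_i/\sqrt k$, shows that for $H\in\cL_0$ and $x\in\R^k$,
\begin{equation}
\label{eq:moments}
\E(v_i^Tx)^2=\|x\|^2,\qquad
\E\|Hv_i\|^2=\|H\|^2,\qquad
\E(v_i^THv_i)^2=\frac{2k}{k+2}\|H\|^2,
\end{equation}
and that the corresponding fourth moments are at most $C\|x\|^4$ and $C\|H\|^4$.

For a subspace $\cE\subset\R^q\times\cL_0$ of dimension at most two, put
\[
G_i(\cE)=1+\sup\{\|X_if\|^2+\|Hv_i\|^2:(f,H)\in\cE,\ \|(f,H)\|\leq1\}.
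\]

\begin{lemma}
\label{lem:der}
On $(\cE\cap\Xi_B)\times\cI$, the Hessian of the restriction of $Y_i$ to $\cE$ is bounded by $B^CG_i(\cE)$.
It is Lipschitz in $s$ with constant $B^CG_i(\cE)$, and Lipschitz in $\xi$ with constant $B^CG_i(\cE)^{3/2}$.
\end{lemma}
\begin{proof}
Drop the index $i$.
Fix $(b,A)\in\cE\cap\Xi_B$ and a unit vector $(f,H)\in\cE$, and denote derivatives in this direction by superscripts.
Write $\Gamma(A)^{-1}=P=\omega(I+A)^{-\iota}$, with $\omega=|I+A|^{\iota/k}\in[1/B,B]$, and let $R=(I+A)^{-1}$.
Since $R=I-RA$ and $\tr H=0$, the first derivative of $\log|I+A|$ is $-\tr(RAH)$.
The next two are multiples of $\tr(RH)^2$ and $\tr(RH)^3$.
Hence $|\omega^{(j)}|\leq B^C/k$, for $j=1,2,3$.

For $r\in\R^k$, put $N=\|r\|/\sqrt k+\|Hr\|+\|Ar\|$.
We have $R^{(j)}=(-1)^jj!(RH)^jR$ and $\|HRr\|\leq\|Hr\|+B\|Ar\|$, and for $j\geq2$ we have $r^T(RH)^jRr=(HRr)^TR(HR)^{j-2}(HRr)$.
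By Leibniz' rule, for either value of $\iota$,
\begin{equation}
\label{eq:P}
\|P^{(j)}\|_\op\leq B^C\ \ (0\leq j\leq3),\quad
\|P^{(j)}r\|\leq B^CN\ \ (1\leq j\leq3),\quad
|r^TP^{(j)}r|\leq B^CN^2\ \ (j=2,3).
\end{equation}
Now take $r=z-Xb$ and $x=Xf$. Then
\begin{gather*}
Q^{(1)}=r^TP^{(1)}r-2x^TPr,\qquad
Q^{(2)}=r^TP^{(2)}r-4x^TP^{(1)}r+2x^TPx,\\
Q^{(3)}=r^TP^{(3)}r-6x^TP^{(2)}r+6x^TP^{(1)}x.
\end{gather*}
Suppose that $Q<2ak$, so that $\|r\|\leq B^C\sqrt k$.
Since $\|Hv\|\leq\sqrt k$,
\[
\|Hr\|\leq(\|r\|+\|Xb\|)\frac{\|Hv\|}{\sqrt k}+\|Xb\|\leq B^C\|Hv\|+2\|Xb\|,
\]
and likewise $\|Ar\|\leq B^C\|Av\|+2B\|Xb\|$.
Hence $N+\|x\|\leq B^C\sqrt G$, which gives $|Q^{(1)}|\leq B^C\sqrt{kG}$ and $|Q^{(2)}|+|Q^{(3)}|\leq B^CG$.
By polarization, the same bounds hold for mixed derivatives within $\cE$.
The lemma now follows from (R2) and
\begin{equation}
\label{eq:hess}
\nabla^2Y=\phi_s'(Q/k)\nabla^2Q+k^{-1}\phi_s''(Q/k)\nabla Q\nabla Q^T,
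\end{equation}
since this vanishes for $Q\geq ask$ and $s\leq3/2$.
\end{proof}

\begin{lemma}
\label{lem:env}
Write $G_i=G_i(\cE)$, and take suprema over all subspaces $\cE$ of dimension at most two.
\begin{itemize}
\item[(i)] For each $\varepsilon>0$ there is a $K$ such that, for large $n$, $\sup n^{-1}\sum_i\E[G_i\one\{G_i>K\}]\leq\varepsilon$, and $\sup n^{-1}\sum_iG_i\one\{G_i>K\}\leq\varepsilon$ with probability at least $1-\varepsilon$. In particular, $\sup n^{-1}\sum_iG_i=O_P(1)$.
\item[(ii)] If (X2) holds and $l^2\leq n$, then $\sup n^{-1}\sum_i\E G_i^2\leq C$ and $\sup n^{-1}\sum_iG_i^{3/2}=O_P(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
With an orthonormal basis $(f_j,H_j)$ of $\cE$, we have $G_i\leq1+\sum_{j}(\|X_if_j\|^2+\|H_jv_i\|^2)$.
This is a sum of at most five terms, and it suffices to treat them separately.
The design terms are covered by (X1) and (X2), and the expectations by $\E\|Hv_i\|^4\leq C$.
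It remains to bound the empirical sums of $\|Hv_i\|$, uniformly over $\|H\|\leq1$.

Let $\psi$ be convex and $1$-Lipschitz on $(\R^k)^n$, and let $g_1,\ldots,g_n$ be independent standard normal vectors.
We may write $v_i=c_k\E[g_i\mid g_i/\|g_i\|]$, with $c_k=\sqrt k/\E\|g_1\|\leq2$.
Let $\mathcal N$ be a $1/2$-net of the unit sphere of $\cL_0$ with at most $5^l$ points. The unit ball lies in the convex hull of $2\mathcal N$.
By Jensen's inequality, convexity and Gaussian concentration,
\begin{equation}
\label{eq:gauss}
\E\sup_{\|H\|\leq1}\psi\big((Hv_i)_i\big)
\leq\E\max_{H\in\mathcal N}\psi\big((4Hg_i)_i\big)
\leq\max_{H\in\mathcal N}\E\psi\big((4Hg_i)_i\big)+C\sqrt l.
\end{equation}
For $\psi(x)=\{\sum_i(\|x_i\|-K)_+^2\}^{1/2}$, the right hand side is at most $C(\sqrt n/K+\sqrt l)$.
As $\tau^2\one\{\tau>2K\}\leq4(\tau-K)_+^2$ and $l/n\to0$, this proves (i).
For $\psi(x)=(\sum_i\|x_i\|^3)^{1/3}$, it is at most $C(n^{1/3}+\sqrt l)$, which proves (ii).
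\end{proof}

\begin{lemma}
\label{lem:local}
Let $\cH$ be the block diagonal operator with blocks $2\alpha I$ on $\R^q$ and $\gamma I$ on $\cL_0$.
\begin{itemize}
\item[(i)] $\|\nabla F(0,1)\|=O_P(\sqrt{nD})$, and $\|\nabla F(0,s)-\nabla F(0,s')\|\leq O_P(\sqrt{nD})|s-s'|^{1/2}$ uniformly on $\cI$. For the component along a nonrandom unit vector, the same holds with $D$ replaced by $1$.
\item[(ii)] There is a $W_n=O_P(1)$ such that, for all $B\geq2$, $\xi,\xi'\in\Xi_B$ and $s,s'\in\cI$,
\[
|F(\xi,s)-F(\xi',s')|\leq nW_nB^C\big(\|\xi-\xi'\|+|s-s'|^{1/2}\big).
\]
\item[(iii)] $\E\nabla^2F(0,1)=n\cH$. If $\delta_n\to0$, then $\|n^{-1}\nabla^2F(\xi,s)-\cH\|_\op\to0$ in probability, uniformly over $\|\xi\|\leq\delta_n$ and $|s-1|\leq\delta_n$.
\end{itemize}
\end{lemma}
\begin{proof}
Expanding $Q_i$ at zero gives
\[
Q_i(\xi)=kt_i-\iota z_i^TAz_i-2z_i^TX_ib+S_i(\xi)+O(\|\xi\|^3),
\]
where $S_i=\|Az_i+X_ib\|^2-t_i\|A\|^2/2$ if $\iota=1$, and $S_i=\|X_ib\|^2-2z_i^TAX_ib+t_i\|A\|^2/2$ if $\iota=-1$.
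In particular,
\begin{equation}
\label{eq:grad}
\nabla F(0,s)=-\sum_{i=1}^n\phi_s'(t_i)\big(2X_i^Tz_i,\ \iota\Pi(z_iz_i^T)\big).
\end{equation}
Given $t_i$, the summands are centered, and they vanish for $t_i\geq2a$.
By~\eqref{eq:moments}, each component of $\nabla F(0,s)$ and of its derivative in $s$ has second moment at most $Cn$.
Part (i) follows by integrating the derivative and using the Cauchy--Schwarz inequality.

By Lemma~\ref{lem:der}, applied to the span of $\xi$ and a direction, $\nabla^2F$ on $\Xi_B\times\cI$ is bounded, and Lipschitz in $s$, with constant $B^C\sup_\cE\sum_iG_i(\cE)$.
Part (ii) follows from Taylor's formula at zero, part (i) and Lemma~\ref{lem:env}(i).

For either value of $\iota$ we have $\E[S_i\mid t_i]=\|X_ib\|^2+t_i\|A\|^2/2$.
The linear term of $Q_i$ has conditional second moment $4t_i\|X_ib\|^2+2kt_i^2\|A\|^2/(k+2)$.
Inserting this in~\eqref{eq:hess} gives $\E\nabla^2F(0,1)=n\cH$.
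Let $e$ be a unit vector and let $\cE$ be the span of $e$ and $\xi$. By Lemma~\ref{lem:der},
\begin{equation}
\label{eq:modulus}
|e^T\{\nabla^2Y_i(\xi,s)-\nabla^2Y_i(0,1)\}e|\leq CG_i(\cE)\min\{1,\ G_i(\cE)^{1/2}\|\xi\|+|s-1|\}.
\end{equation}
By Lemma~\ref{lem:env}(i), it therefore suffices to prove (iii) at $(\xi,s)=(0,1)$.
The operator norm is at most twice the maximum of the absolute quadratic form over a $1/4$-net of at most $9^D$ unit vectors $e$.
For each $e$, split $e^T\nabla^2Y_i(0,1)e$ according to whether $G_i(\R e)\leq K$ or not.
The first parts are bounded by $CK$, so by Hoeffding's inequality and $D/n\to0$ their centered averages tend to zero uniformly over the net.
The averages of the second parts, and their expectations, are uniformly small for large $K$, by Lemma~\ref{lem:env}(i).
\end{proof}

We turn to the behavior of $F$ away from zero. Let $\lambda_1,\ldots,\lambda_k$ be the eigenvalues of $\Gamma=\Gamma(A)$, and put
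\[
h=\frac12\log\Big|\frac{I+\Gamma}2\Big|=\frac12\sum_{j=1}^k\log\cosh\Big(\frac{\log\lambda_j}2\Big),
\qquad
\Lambda(\xi)=h+\min\{k,\log(1+\|b\|^2)\}.
\]
The value of $h$ is the same for $\Gamma^{-1}$.
Every term of the sum is nonnegative, so $\lambda_j^{\pm1}\leq4e^{4h}$.
Together with $(\lambda_j-1)^2=4\lambda_j\sinh^2(\frac12\log\lambda_j)$ and~\eqref{eq:chart}, this gives
\begin{equation}
\label{eq:size}
\|A\|^2\leq16e^{4h}(e^{4h}-1),
\qquad
\|(I+A)^{-1}\|_\op\leq16e^{8h}.
\end{equation}

\begin{lemma}
\label{lem:point}
There are events $\Omega_n$, determined by $T=(T_1,\ldots,T_n)$, with $P(\Omega_n)\to1$ and the following property.
For every $\delta\in(0,1)$ there is an $\eta>0$ such that, on $\Omega_n$,
\[
P\big(F(\xi,s)\leq\eta n\min\{\Lambda,k\}\ \big|\ T\big)\leq5e^{-\eta n\Lambda}
\]
for all $s\in\cI$ and all $\xi\in\Xi$ with $\Lambda=\Lambda(\xi)\geq\delta$.
\end{lemma}
\begin{proof}
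\emph{Step 1: the events.}
By (X1) there is a $K$ such that, for each unit vector $b$, the subjects with $\|X_ib\|>K$ contribute at most $1/4$ to $n^{-1}\sum_i\|X_ib\|^2=1$.
Hence at least $n/(4K^2)$ subjects have $\|X_ib\|^2\geq1/2$.
By Hoeffding's inequality there is a constant $c_\Omega>0$ such that at least $2c_\Omega n$ of them are good, except with probability $e^{-cn}$.
Let $\Omega_n$ be the event that this holds for all $b$ in a net of the unit sphere with mesh $\sqrt{c_\Omega}/5$.
The net has $e^{Cq}$ points, so $P(\Omega_n)\to1$.
If $\|b-b'\|\leq\sqrt{c_\Omega}/5$, then $\|X_i(b-b')\|>1/5$ for at most $c_\Omega n$ subjects.
Thus on $\Omega_n$, for every $b\in\R^q$, at least $c_\Omega n$ good subjects satisfy $\|X_ib\|\geq\|b\|/2$.
From now on all probabilities are conditional on $T$, and $\Omega_n$ holds.

\emph{Step 2: volumes.}
The vector $z_i$ is uniform on the ball $\{\|z\|^2\leq kT_i\}$.
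Since $|\Gamma|=1$, the ellipsoid $\{Q_i\leq x\}$ has the same volume as the ball $\{\|z\|^2\leq x\}$.
Hence $Q_i$ is stochastically larger than $\|z_i\|^2$.
Next, the part of the ball on which $Q_i\leq T_i(k+x)$ lies in the ellipsoid $\{Q_i+\|z\|^2\leq T_i(2k+x)\}$.
The quadratic function $Q_i+\|z\|^2$ has matrix $I+\Gamma^{-1}$, with determinant $2^ke^{2h}$, and minimum value $m_i=(X_ib)^T(I+\Gamma)^{-1}X_ib$.
Dividing the volumes gives
\begin{equation}
\label{eq:volume}
P\big(Q_i\leq T_i(k+x)\big)
\leq e^{-h}\Big(1+\frac{x-m_i/T_i}{2k}\Big)_+^{k/2}
\leq\exp\Big(\frac x4-h-\frac{m_i}{4T_i}\Big).
\end{equation}

\emph{Step 3: the case $\Lambda>C_0k$, for a large constant $C_0$.}
Let $\varepsilon>0$ and $0<\tau_0\leq c_*$ be small constants.
If $T_i\geq\tau_0$, then~\eqref{eq:volume} and $h\geq\Lambda-k$ give $P(Q_i\leq2ak)\leq\exp\{ak/(2\tau_0)-h\}\leq e^{-\Lambda/2}$, once $C_0$ is large.
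Except with probability $2^ne^{-\varepsilon n\Lambda/2}\leq e^{-\varepsilon n\Lambda/4}$, at most $\varepsilon n$ of these subjects have $Q_i\leq2ak$, and each of them has $Y_i\geq-k$.
The other subjects with $T_i\geq\tau_0$ have $Y_i=k\{1-\phi_s(t_i)\}\geq0$, and by~\eqref{eq:good} they have $Y_i\geq kc_*\varsigma$ if they are good.
Subjects with $T_i<\tau_0$ have $Y_i\geq-Ck\tau_0$.
Hence
\[
F\geq nk\{c_*\varsigma(c_\Omega-\varepsilon)-\varepsilon-C\tau_0\}\geq cnk,
\]
if we first choose $\varepsilon$ and $\tau_0$ small and then $C_0$ large.

\emph{Step 4: the case $\delta\leq\Lambda\leq C_0k$.}
Write $Y_i=U_i-U_i^0$, where
\[
U_i=k\{\phi_s(Q_i/k)-\phi_s(T_i)\},\qquad U_i^0=k\{\phi_s(t_i)-\phi_s(T_i)\}.
\]
As $\phi_s$ is Lipschitz and constant beyond $2a$, we have $0\leq-U_i^0\leq Ck(1-\|w_i\|^2)$.
Moreover, $P(k(1-\|w_i\|^2)\geq x)\leq e^{-x/2}$.
With $\mu=\sum_i\E U_i^0$, Bernstein's inequality gives
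\begin{equation}
\label{eq:bern}
P\Big(\Big|\sum_iU_i^0-\mu\Big|\geq nx\Big)\leq2e^{-cn\min\{x,x^2\}}.
\end{equation}
Let $J$ be a set of $N=\lceil c_\Omega n\rceil$ good subjects with $\|X_ib\|\geq\|b\|/2$.
For $i\in J$ we have $m_i\geq\|b\|^2e^{-4h}/20$.
Since $\log(1+\|b\|^2)\leq4h+\|b\|^2e^{-4h}$, there is a constant $c'>0$ with $h+m_i/(4T_i)\geq c'\Lambda$.
By~\eqref{eq:volume} with $x=2c'\Lambda$, the event $Q_i\leq T_i(k+2c'\Lambda)$ has probability at most $p=e^{-c'\Lambda/2}$.
Outside this event, \eqref{eq:good} gives
\[
U_i\geq kc_*\min\{\varsigma,\ 2c'c_*\Lambda/k\}\geq c''\Lambda,
\]
where we used $\Lambda\leq C_0k$.

By Step 2, each $U_i$ is stochastically larger than $U_i^0$.
Apply the quantile functions of $U_i$ and $U_i^0$ to the same uniform variable $\zeta_i$, independently for different $i$, and call the results $\tilde U_i$ and $\tilde U_i^0$.
Then $\tilde U_i\geq\tilde U_i^0$ for all $i$.
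Since $\tilde U_i^0\leq0$, we also have $\tilde U_i\geq\tilde U_i^0+c''\Lambda\one\{\zeta_i>p\}$ for $i\in J$.
The number of $i\in J$ with $\zeta_i>p$ is binomial $(N,1-p)$.
The probability that it is at most $N(1-p)/2$ is bounded both by $e^{-N(1-p)^2/2}$ and by $2^Np^{N/2}$, and hence by $e^{-c_\delta n\Lambda}$, for some $c_\delta>0$ depending on $\delta$.
Put $x=c''\Lambda c_\Omega(1-p)/8$, which is at least $\Lambda$ times a positive constant depending on $\delta$.
By~\eqref{eq:bern}, except with probability $e^{-c_\delta n\Lambda}+4e^{-cn\min\{x,x^2\}}$, we have both $\sum_iU_i>\mu+3nx$ and $\sum_iU_i^0<\mu+nx$.
Then $F>2nx$. As $\Lambda\geq\delta$, this proves the lemma.
\end{proof}

\begin{lemma}
\label{lem:global}
For every $\delta>0$ there is an $\eta>0$ such that, with probability tending to one, $F(\xi,s)\geq\eta n$ for all $s\in\cI$ and all $\xi\in\Xi$ with $\|\xi\|\geq\delta$.
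\end{lemma}
\begin{proof}
By~\eqref{eq:size}, it suffices to treat the set $\{\Lambda\geq\delta\}$ for $\delta\in(0,1)$.
Take $\eta$ from Lemma~\ref{lem:point}.
For $m=1,2,\ldots$, consider the shell of pairs $(\xi,s)$ with $\max\{\delta,m-1\}\leq\Lambda(\xi)<m$ and $s\in\cI$, and let $B=16e^{8m}$.
Fix $W<\infty$, and choose $t_0$ such that $P(t>t_0)\leq\eta/16$ for large $n$.
We work on the event that $W_n\leq W$ and that at most $\eta n/8$ subjects have $t_i>t_0$.
We divide each shell into nonrandom cells, on each of which $F$ varies by at most $\eta n\delta/2$ if $m\leq k$, and by at most $\eta nk/2$ if $m>k$.
The constant $C'$ below may depend on $\delta$, $\eta$, $W$ and $t_0$.

If $m\leq k$, then $\log(1+\|b\|^2)<m$, so the shell lies in $\Xi_B\times\cI$ by~\eqref{eq:size}.
By Lemma~\ref{lem:local}(ii), $e^{C'Dm}$ cells suffice.

If $m>k$, then $b$ is unbounded on the shell, but still $(0,A)\in\Xi_B$.
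By~\eqref{eq:P}, $Y_i/k$ is Lipschitz with constant $B^C$ as a function of $(X_ib,A,s)$.
If $t_i\leq t_0$ and some coordinate of $X_ib$ exceeds $K=(\sqrt{t_0}+B^C)\sqrt k$ in absolute value, then $\phi_s(Q_i/k)=1$.
Let $\varepsilon=\eta B^{-C}/\sqrt k$.
Divide $\R^q$ according to which of the inequalities $(X_ib)_j\geq\tau$ hold, for $i\leq n$, $j\leq k$, and $\tau\in\varepsilon\mathbb Z$ with $|\tau|\leq K+2\varepsilon$.
There are $M\leq ne^{C'm}$ such inequalities, because $k<m$.
By Sauer's lemma, $M\geq q$ affine inequalities in $\R^q$ have at most $(eM/q)^q$ patterns.
For two vectors $b$ with the same pattern and for each $i$, either all coordinates of $X_ib$ differ by at most $\varepsilon$, or both vectors $X_ib$ have a coordinate beyond $K$.
Divide the range of $(A,s)$ into $e^{C'lm}$ sets of diameter at most $\eta B^{-C}$.
With the exponents $C$ large enough, $Y_i/k$ varies by at most $\eta/4$ on each product cell if $t_i\leq t_0$, and by at most $2$ otherwise.
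Hence $F$ varies by at most $\eta nk/2$.

In both cases there are at most $\exp\{C'Dm+q\log(n/q)\}$ cells.
Choose one point of the shell in each cell, and apply Lemma~\ref{lem:point} to all of these points.
On $\Omega_n$, the conditional probability that $F\leq\eta n\min\{\Lambda,k\}$ at one of them is at most
\[
5\sum_{m\geq1}\exp\big\{C'Dm+q\log(n/q)-\eta n\max\{\delta,m-1\}\big\},
\]
which tends to zero because $D/n\to0$.
Otherwise $F\geq\eta n\delta/2$ on all shells; note that $\min\{\Lambda,k\}=k$ when $m>k$.
Letting $W\to\infty$ finishes the proof.
\end{proof}

\paragraph*{Proof of Theorem~\ref{th:cons}}
\begin{proof}
Since $F(0,s)=0$, Lemma~\ref{lem:global} shows that for every $\delta\in(0,1/2)$, with probability tending to one and for all $s\in\cI$, the minimum of $F(\cdot,s)$ over $\R^q\times\mathcal A$ is attained, and only at points with $\|\xi\|<\delta$.
On this event the minimum is continuous in $s$.
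By Lemma~\ref{lem:local}(ii), it is $o_P(n)$, uniformly in $s\in\cI$.

Take $\phi=\phi_0$ and put
\[
\bar\phi(s)=\frac1n\sum_{i=1}^n\phi_0(t_i/s),
\qquad
m(s)=\bar\phi(s)+\frac1{nk}\inf_{\xi\in\R^q\times\mathcal A}F(\xi,s).
\]
The function $m$ is non-increasing on $(0,\infty)$, and Stage~1 asks for the smallest $s$ at which some $\xi$ achieves the value $r_0$ or less.
The function $\E\bar\phi$ equals $r_0$ at $s=1$ and has slope at most $-c$ on $\cI$.
Hence, for each $\varepsilon\in(0,\varsigma)$, we have $m(1-\varepsilon)>r_0>m(1+\varepsilon)$ with probability tending to one.
So the S-estimator exists, its scale $s_n=\sigma_n^2$ tends to one in probability, $m(s_n)=r_0$, and the S-estimators are the minimizers of $F(\cdot,s_n)$.
As $s_n\in\cI$, the MM-estimator exists as well. This proves (i).

For either loss function, let $\xi_n$ minimize $F(\cdot,s_n)$.
Then $\xi_n\to0$ in probability, and by Lemma~\ref{lem:local}(iii),
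\[
0\geq F(\xi_n,s_n)\geq-\|\nabla F(0,s_n)\|\,\|\xi_n\|+n(c-o_P(1))\|\xi_n\|^2.
\]
With Lemma~\ref{lem:local}(i), this gives
\begin{equation}
\label{eq:rate}
\|\xi_n\|=O_P(\sqrt{D/n}),\qquad F(\xi_n,s_n)=O_P(D).
\end{equation}
Part (ii) follows from~\eqref{eq:chart}.

Finally, take $\phi=\phi_1$.
By~\eqref{eq:rate} and Lemma~\ref{lem:local}(ii), the value of $F(\cdot,s_n)$ at the S-estimator is $o_P(n)$.
By Lemma~\ref{lem:global} there are $\delta_n\to0$ such that, with probability tending to one, all local MM-estimators lie in the open ball of radius $\delta_n$.
By Lemma~\ref{lem:local}(iii), $F(\cdot,s_n)$ is strictly convex on this ball.
If $\mathcal A$ is convex, there is at most one local minimum in the ball, which proves (iii).
\end{proof}

\subsection{Proofs for Section~\ref{sec:bdp}}

\paragraph*{Proof of Theorem~\ref{th:bdp}}
\begin{proof}
Put $n_0=\lceil n-nr_0\rceil$, and replace $m$ observations, where $m<nr_0$ and $m<n_0-\kappa_\cV$.
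Fix $V_*\in\cV$.
For $s$ large, depending only on the original sample and $m$, the pair $(0,sV_*)$ satisfies the constraint of Stage~1 for the corrupted sample.
Let $(\beta,V)$ be any pair with $|V|\leq|sV_*|$ and $n^{-1}\sum_i\rho_j(d_i(\beta,V))\leq r_0$, for $j=0$ or $j=1$.
At least $n_0$ observations have $\rho_j<1$, and hence $d_i^2<ak$.
More than $\kappa_\cV$ of them are original.
Therefore $(\beta,akV)$ lies in the union of the sets $\mathcal K(J,|aksV_*|)$, formed with the original sample, over all $J$ with more than $\kappa_\cV$ elements.
This union is compact and does not depend on the replacements.
By continuity, the S-estimator exists, and it is such a pair.
Since $\rho_1\leq\rho_0$ and $|V_{1,n}|=|V_{0,n}|$, every point with $R_n\leq R_n(\beta_{0,n},\Gamma_{0,n})$ also yields such a pair.
So the MM-estimator exists, and all local MM-estimators stay in a fixed compact set. This proves the lower bound.

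Now suppose that $nr_0$ is not an integer.
If $\lceil nr_0\rceil>nr_0$ responses are sent to infinity, then eventually no pair in a given compact set has average loss at most $r_0$, so the estimator breaks down.
Next, let $J$ be a collapsing set of size $\kappa_\cV$, and let $(\beta,V)\in\mathcal K(J,C)$.
Replace $n_0-\kappa_\cV$ responses outside $J$ by $X_i\beta$.
Then $n_0$ observations have $d_i(\beta,V)\leq1$.
Since $n-n_0<nr_0$, the pair $(\beta,sV)$ satisfies the constraint of Stage~1, for some $s$ that does not depend on $C$.
Hence either the estimator does not exist, or $|V_{1,n}|\leq s^kC$. Let $C\downarrow0$.
\end{proof}

\paragraph*{Proof of Theorem~\ref{th:generic}}
\begin{proof}
Let $J$ be degenerate with more than $\kappa_X$ elements, and let $(\beta_m,V_m)\in\mathcal K(J,C)$ have no subsequence that converges in $\R^q\times\cV$.
We claim that the smallest eigenvalue of $V_m$ tends to zero.
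Otherwise, along a subsequence, $V_m$ stays in a compact subset of $\cV$, because $|V_m|\leq C$.
Then the vectors $X_i\beta_m$, for $i\in J$, are bounded, and so is $\beta_m$, which is a contradiction.
If $e_m$ is a unit eigenvector for the smallest eigenvalue, it follows that
\begin{equation}
\label{eq:flat}
e_m^T(y_i-X_i\beta_m)\to0,\qquad i\in J.
\end{equation}

(i) Along a subsequence, $e_m\to e$.
The vectors $(\tr(M^TX_i))_{i\in J}$, with $M\in\R^{k\times q}$, form a linear space, which is closed.
By~\eqref{eq:flat} it contains $(e^Ty_i)_{i\in J}$.
So the observations in $J$ lie on a hyperplane $e^Ty=\tr(M^TX)$.
Observations with $X_ib=0$ for a common $b\neq0$ lie on a hyperplane as well, so that $\kappa_X\leq\kappa$.

(ii) We use the following facts on semialgebraic sets~\cite[Chapters 4 and 6]{vdD}: semialgebraic choice functions exist, dimension does not increase under semialgebraic maps, dimension is additive over fibers of constant dimension, and $\dim(\bar{\mathcal F}\setminus\mathcal F)<\dim\mathcal F$ for nonempty $\mathcal F$.
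Let $\mathcal U$ be the set of $U\in\PDS$ with $U^\iota\in\cL$ and $\tr U=1$. It is semialgebraic of dimension $l-1$.
Let $e(U)$ be a semialgebraic choice of a unit eigenvector for the smallest eigenvalue of $U$.
The set
\[
\mathcal F=\big\{\big(U,\ e(U),\ (e(U)^TX_i\beta)_{i\in J}\big):U\in\mathcal U,\ \beta\in\R^q\big\}
\]
has dimension at most $q+l-1$, and it does not depend on the responses.
Along a subsequence, $U_m=V_m/\tr V_m\to U$ and $e(U_m)\to e$.

If $U$ is non-singular, then $V_m\to0$, so $y_i-X_i\beta_m\to0$ for $i\in J$.
Then $(y_i)_{i\in J}$ lies in a fixed linear space of dimension at most $q$, which is a null set if $k\,\#J>q$.
If $U$ is singular, then by~\eqref{eq:flat} the point $(U,e,(e^Ty_i)_{i\in J})$ lies in $\bar{\mathcal F}\setminus\mathcal F$, which has dimension at most $q+l-2$.
Each point of that set leaves $(k-1)\#J$ degrees of freedom for the responses.
So $(y_i)_{i\in J}$ lies in a fixed semialgebraic set of dimension at most $q+l-2+(k-1)\#J$, which is a null set if $\#J>q+l-2$.
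As there are finitely many $J$, this proves (ii).

(iii) Let $\cV$ consist of the positive definite matrices
\[
\begin{pmatrix}\theta_1I_{k-1}&u\\ u^T&\theta_2\end{pmatrix},
\qquad u\in\R^{l-2}\times\{0\}^{k-l+1}.
\]
Let $X_i$ have last row $x_i^T$ and zeros elsewhere, where any $q$ of the $x_i$ are linearly independent. Then $\kappa_X=q-1$.
Write $y_i=(y_i',y_{ik})$, and let $\#J=q+l-2$.
Almost surely, the square linear system $y_{ik}=x_i^T\beta+g^Ty_i'$, $i\in J$, has a solution with $g\in\R^{l-2}\times\{0\}^{k-l+1}$.
Take $u=\theta_1g$ and $\theta_2=\theta_1\|g\|^2+\tau$.
Then $d_i^2=\|y_i'\|^2/\theta_1$ for $i\in J$, and $|V|=\theta_1^{k-1}\tau$.
Fixing $\theta_1$ large and letting $\tau\downarrow0$ shows that $J$ is collapsing. Together with (ii), this proves (iii).
\end{proof}

\subsection{Proofs for Section~\ref{sec:norm}}
We return to the coordinates used for Theorem~\ref{th:cons}, with $\phi=\phi_1$ and MM-estimator $\xi_n=(b_n,A_n)$, so that $E_n=\Gamma(A_n)-I$.
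By~\eqref{eq:grad},
\begin{equation}
\label{eq:lin}
-n^{-1}\cH^{-1}\nabla F(0,1)=(\bar b_n,\iota\bar A_n)=:\bar\xi_n.
\end{equation}

\paragraph*{Proof of Theorem~\ref{th:expansion}}
\begin{proof}
By Lemma~\ref{lem:local}, \eqref{eq:lin} and~\eqref{eq:chart}, any random $\xi=(b,A)$ of order $O_P(\sqrt{D/n})$ satisfies
\[
\frac{F(\xi,s_n)}n=\alpha\big(\|b-\bar b_n\|^2-\|\bar b_n\|^2\big)
+\frac\gamma2\big(\|\Gamma(A)-I-\bar A_n\|^2-\|\bar A_n\|^2\big)+o_P(D/n).
\]
Let $E^\circ=\Gamma(A^\circ)-I$ be a point of the closed set $\cG$ that is nearest to $\bar A_n$.
Since $0\in\cG$, we have $\|E^\circ\|\leq2\|\bar A_n\|$, so that $(\bar b_n,A^\circ)$ is of order $O_P(\sqrt{D/n})$.
The inequality $F(\xi_n,s_n)\leq F((\bar b_n,A^\circ),s_n)$ becomes
\[
\alpha\|b_n-\bar b_n\|^2+\frac\gamma2\big(\|E_n-\bar A_n\|^2-\|E^\circ-\bar A_n\|^2\big)\leq o_P(D/n).
\]
Both terms on the left are nonnegative, which proves (i) and (ii).

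For (iii), $m(s_n)=r_0$ and~\eqref{eq:rate} give $\bar\phi(s_n)=r_0+O_P(D/(nk))$.
The derivative of $\bar\phi$ is an average of bounded functions that are Lipschitz on $\cI$, so between $1$ and $s_n$ it equals $-\E[t\phi_0'(t)]+o_P(1)$.
Now apply the mean value theorem.
\end{proof}

\paragraph*{Proof of Theorem~\ref{th:normal}}
\begin{proof}
For nonrandom $e=(f,H)$ with $\|e\|\leq1$, the summands of $e^T\nabla F(0,1)$ in~\eqref{eq:grad} are independent and centered.
The $i$th summand is bounded by $C(1+\|X_if\|)$ times a variable with bounded fourth moment.
The summands with $\|X_if\|>K$ contribute a total variance that, divided by $n$, is small for large $K$, by (X1). The others satisfy Lyapunov's condition.
Hence Lindeberg's condition holds.
The covariances follow from~\eqref{eq:moments} and the symmetry $z\mapsto-z$.
So the theorem holds with $(\bar b_n,\bar A_n)$ in place of $(b_n,E_n)$.

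If $D$ is bounded, the result follows from Theorem~\ref{th:expansion}.
Here, under (I), $\iota\bar A_n\in\mathcal A$ with probability tending to one, so that the minimum in part (ii) is $O_P(1/n)$ by~\eqref{eq:chart}.

Now let $D^2/n\to0$ and assume (X2).
Let $e=(f_n,0)$ or, under (I), $e=(0,H_n)$.
By~\eqref{eq:rate}, with probability tending to one, small steps from $\xi_n$ in the directions $\pm e$ stay in $\R^q\times\mathcal A$. Therefore
\[
0=\frac1ne^T\nabla F(\xi_n,s_n)=\frac1ne^T\nabla F(0,s_n)+e^T\cH_n\xi_n,
\qquad
\cH_n=\frac1n\int_0^1\nabla^2F(\tau\xi_n,s_n)\,d\tau.
\]
By Theorem~\ref{th:expansion}(iii), $s_n-1=O_P(\sqrt{D/n})$.
Hence~\eqref{eq:modulus} and Lemma~\ref{lem:env}(ii) give $\|\cH_n-n^{-1}\nabla^2F(0,1)\|_\op=O_P(\sqrt{D/n})$.
Let $(e_j)$ be an orthonormal basis of $\R^q\times\cL_0$. By Lemmas~\ref{lem:der} and~\ref{lem:env}(ii),
\[
\E\big\|\{n^{-1}\nabla^2F(0,1)-\cH\}e\big\|^2
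\leq\frac C{n^2}\sum_j\sum_{i=1}^n\E\,G_i(\mathrm{span}\{e,e_j\})^2\leq\frac{CD}n.
\]
Thus $e^T(\cH_n-\cH)\xi_n=O_P(D/n)=o_P(n^{-1/2})$.
By Lemma~\ref{lem:local}(i), $e^T\{\nabla F(0,s_n)-\nabla F(0,1)\}=o_P(\sqrt n)$.
Since $e$ is an eigenvector of $\cH$, it follows from~\eqref{eq:lin} that $e^T(\xi_n-\bar\xi_n)=o_P(n^{-1/2})$.
Finally, $\|E_n-\iota A_n\|=O_P(D/n)$ by~\eqref{eq:chart}.
\end{proof}

\paragraph*{Proof of Corollary~\ref{cor:cone}}
\begin{proof}
By the previous proof, $\sqrt n(\bar b_n,\bar A_n)$ converges in distribution to a pair of independent normal vectors. Call the second one $Z$.
The sequence $\sqrt nE_n$ is tight.
The distance functions are $1$-Lipschitz, so they converge uniformly on bounded sets.
By Theorem~\ref{th:expansion}(ii), any joint limit $(E,Z)$ of $\sqrt n(E_n,\bar A_n)$ satisfies $E\in\mathcal C$ and $\|E-Z\|=\mathrm{dist}(Z,\mathcal C)$.
By~\eqref{eq:chart}, $\mathcal C\subset\cL_0$.
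The nearest point of $\mathcal C$ is unique wherever the distance function is differentiable on $\cL_0$, which is almost everywhere.
Hence $E$ is the stated function of $Z$. Together with Theorem~\ref{th:expansion}(i), this proves the corollary.
\end{proof}

\paragraph*{Proof of Proposition~\ref{prop:sharp}}
\begin{proof}
Take $k=n^3$, $\cV=\{\mathrm{diag}(\theta_1,\theta_2I_{k-1}):\theta_1,\theta_2>0\}$, $\Sigma=I$, $\beta^*=0$, standard normal errors, and biweights with $r_0=1/2$ and $c_1=c_0$.
Let $X_i$ have first row $x_i^T$ and zeros elsewhere.
For independent standard normal $x_i$, the argument for~\eqref{eq:gauss} gives $\E\sup_{\|b\|=1}\{\sum_i(x_i^Tb)^4\}^{1/4}\leq C(n^{1/4}+\sqrt q)$, and $n^{-1}\sum_ix_ix_i^T\to I$ in operator norm, in probability.
So we can fix a realization that satisfies (X2), and hence (X1).

Write $\Gamma_{1,n}=\mathrm{diag}(g_1,g_2I_{k-1})$, $z_i=(z_{i1},z_i')$, $r_i=z_{i1}-x_i^T\beta_{1,n}$, and $\pi_i=\phi_1'(Q_i(\xi_n)/(ks_n))$.
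The first order conditions say that $\beta_{1,n}$ is the weighted least squares estimator with weights $\pi_i$, and that
\[
\frac{g_1}{g_2}=\frac{\sum_i\pi_ir_i^2}{\sum_i\pi_i\|z_i'\|^2/(k-1)}.
\]
By Theorem~\ref{th:cons}, $g_1$, $g_2$ and $s_n$ tend to one, and $\sum_ir_i^2=O_P(n)$.
Moreover, $\max_i|\,\|z_i'\|^2/(k-1)-1|=O_P(\sqrt{n/k})=O_P(1/n)$.
Hence $\pi_i=\phi_1'(1/(g_2s_n))\{1+O_P(1/n)\}$ uniformly in $i$, where the first factor is bounded away from zero.
It follows that
\[
\frac{g_1}{g_2}=\{1+O_P(1/n)\}\,\frac1n\min_b\sum_{i=1}^n(z_{i1}-x_i^Tb)^2,
\]
and the minimum has a $\chi^2_{n-q}$ distribution.
Thus $\sqrt n(g_1-g_2)\to N(-c,2)$ in distribution.
For $H_n=\mathrm{diag}(k-1,-I_{k-1})/\sqrt{k(k-1)}$ we have $\tr(H_nE_n)=\sqrt{1-1/k}\,(g_1-g_2)$.
Finally, $\sigma_1\to1$, because $t\to1$ in probability.
\end{proof}

\subsection{Proofs for Section~\ref{sec:app}}

\paragraph*{Proof of Corollary~\ref{cor:lme}}
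\begin{proof}
Suppose that $y_i-X_i\beta\in\mathcal Z$ for $i\in J$.
Take $\theta_1,\ldots,\theta_r$ large and let $\theta_0\downarrow0$. This shows that $J$ is collapsing.
If $X_ib=0$ for $i\in J$, with $b\neq0$, then $J$ is degenerate, as is seen by taking $V$ large and $\beta$ a multiple of $b$.
Conversely, let $J$ be degenerate with more than $\kappa_X$ elements.
As in the proof of Theorem~\ref{th:generic}, the smallest eigenvalue $\theta_0$ tends to zero along a sequence $(\beta_m,V_m)$ in $\mathcal K(J,C)$.
So the projections of $y_i-X_i\beta_m$ onto $\mathcal Z^\perp$ tend to zero for $i\in J$.
Since the range of a linear map is closed, these projections vanish for some $\beta$, and $\#J\leq\kappa_Z$.
The last claim follows from Theorem~\ref{th:bdp}.
\end{proof}

\paragraph*{Proof of Corollary~\ref{cor:eff}}
\begin{proof}
Since $t\to1$ in probability, each of $\alpha$, $\gamma$, $\E[t\phi_1'(t)^2]^{1/2}$ and $\E[t^2\phi_1'(t)^2]^{1/2}$ equals $\phi_1'(1)+o(1)$.
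Hence $\lambda\to1$ and $\sigma_1\to1$.
Likewise $\E[t\phi_0'(t)]=\phi_0'(1)+o(1)$, which is bounded away from zero.
By (R2), the variable $\phi_0(t)-r_0-\phi_0'(1)(t-1)$ is centered and has variance $O(k^{-2})$.
Since $D^2/n\to0$, Theorem~\ref{th:expansion}(iii) gives
\[
\frac{\sigma_n^2}{\sigma^2}-1=\frac1n\sum_{i=1}^n(t_i-1)+o_P\big((nk)^{-1/2}\big).
\]
The result follows because $k\sum_it_i$ has a $\chi^2_{nk}$ distribution.
\end{proof}

\end{document}
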